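# Infinite families of counterexamples to the Zassenhaus conjecture in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zassenhaus conjectured that the outer derivation algebra of a simple modular Lie algebra is solvable. Burde, Moens and Páez-Guillán found a one-parameter family of counterexamples in characteristic 3. They searched without success for an infinite family in characteristic 2 starting at the known counterexample of dimension 26. We construct a two-parameter family of this kind over every field of characteristic 2. We determine the outer derivation algebras of all its members and all isomorphic pairs among them.

## 1. Introduction

All Lie algebras are finite-dimensional, and $\operatorname{Out}L=\operatorname{Der}L/\operatorname{ad}L$. Zassenhaus [Z] conjectured that $\operatorname{Out}L$ is solvable for every simple Lie algebra $L$ over a field $F$ of characteristic $p>0$. The best previous results are as follows.

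* For $p>3$ the conjecture holds for central simple algebras [BM, Corollary 3.12]. This rests on the Block–Wilson–Strade–Premet classification.
* For $p=3$, Burde, Moens and Páez-Guillán [BMP] proved that the central simple algebras $H(2;(1,n))^{(2)}$, of dimension $3^{n+1}-2$, are counterexamples. For $n\ge2$ their outer derivation algebra is $(\mathfrak{sl}_2\ltimes F^2)\oplus F^{n-1}$.
* For $p=2$, the 26-dimensional ideal $J$ of $\mathfrak f_4$ generated by the short root vectors is simple and has $\operatorname{Out}J\cong J$. This is due to Schafer and Tomber [ST]; see also [BM].

Over an algebraically closed field of characteristic 2, the algebra $J$ is the only counterexample recorded in [BM] and [BMP], and I know of no other in the literature. The final remark of [BMP] describes an unsuccessful search for an infinite family with smallest member $J$. We solve this problem.

Let $V=F^3$, and let $\times\colon V^*\times V^*\to V$ be the cross product. Let $\mathfrak u=V^*\oplus V^*\oplus V$ be the 9-dimensional nilpotent Lie algebra with bracket
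$$[(\varphi,\psi,v),(\varphi',\psi',v')]=(0,0,\ \varphi\times\psi'-\varphi'\times\psi).$$
The algebra $\mathfrak{sl}_3$ acts on $\mathfrak u$ by derivations. In characteristic 2 scalar matrices act as zero on $\Lambda^2F^4$, so this space is a $\mathfrak{psl}_4$-module.

**Theorem A.** *Let $F$ be any field of characteristic 2. For all $m,n\ge1$ there is a central simple Lie algebra $L(m,n)$ over $F$, of dimension $2^{m+n+3}-6$, with the following properties.*

1. *$\operatorname{Out}L(m,n)$ contains the simple algebra $\mathfrak{sl}_3(F)$, and so is not solvable.*
2. *If $m,n\ge2$, then $\operatorname{Out}L(m,n)\cong(\mathfrak{sl}_3\ltimes\mathfrak u)\oplus F^{m+n-2}$.*
3. *If $n\ge2$, then $\operatorname{Out}L(1,n)\cong(\mathfrak{psl}_4\ltimes\Lambda^2F^4)\oplus F^{n-1}$.*
4. *$L(m,n)\cong L(m',n')$ if and only if $\{m,n\}=\{m',n'\}$.*
5. *$L(1,1)\cong J$.*

Besides treating the remaining characteristic, the theorem exhibits two phenomena that do not occur in [BMP].

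* The number of counterexamples of a given dimension is unbounded: there are at least $\lfloor s/2\rfloor$ of dimension $2^{s+3}-6$.
* The simple algebras $\mathfrak{sl}_3$ and $\mathfrak{psl}_4$, of dimensions 8 and 14, each occur as a quotient of $\operatorname{Out}L$ for infinitely many $L$. In [BMP] only $\mathfrak{sl}_2$ does.

Section 8 records the resulting status of the conjecture over every field of positive characteristic.

**Sources of the construction.** Adjoining tensor modules to a Witt algebra in two variables follows the pattern of Kuznetsov's description of the Melikyan algebras [Ku] and of Brown's algebras [Br]. The multiplicity spaces $V,V^*$ come from the subsystem $A_2\times A_2$ of $F_4$. A further guide was the outer $\mathfrak{sl}_2$ of the Lie superalgebra $SHO(3|3)$ in characteristic 0 (see [CK]). The $L(m,n)$ are modelled on the special Hamiltonian algebras in six variables of [KL] and [Pu]; related vectorial algebras are studied in [BGLLS]. I do not claim that they are new as abstract simple Lie algebras. The new results concern their derivations, and the proofs use none of these works.

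## 2. The construction

In Sections 2–7 the field $F$ has characteristic 2.

Let $\mathcal O$ be the divided power algebra with basis of monomials $x^{(i)}y^{(j)}$, $i,j\ge0$. Thus $x^{(i)}x^{(k)}=\binom{i+k}{i}x^{(i+k)}$ and $\partial_xx^{(i)}=x^{(i-1)}$, and likewise for $y$. We write $f_x,f_y$ for the partial derivatives. Put
$$A=\operatorname{span}\{x^{(i)}y^{(j)}: i<2^m,\ j<2^n\},\qquad q=\dim A=2^{m+n},$$
$$\tau=x^{(2^m-1)}y^{(2^n-1)},\qquad X=x^{(2^m)},\qquad Y=y^{(2^n)}.$$
The elements $x^{(2^i)}$ ($i<m$) and $y^{(2^j)}$ ($j<n$) have square zero. The monomials of $A$ are their squarefree products, and $\tau$ is the product of all of them. Hence every nonzero ideal of $A$ contains $\tau$. Define
$$W=A\partial_x\oplus A\partial_y,\qquad M=\partial_xA+\partial_yA,$$
$$N=A/F,\qquad \widehat N=(A+FX+FY)/F.$$
The space $M$ is spanned by the monomials of $A$ other than $\tau$. The space $A+FX+FY$ consists exactly of the $f\in\mathcal O$ with $f_x,f_y\in A$.

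The Lie algebra $W$ acts on $N$ and $\widehat N$ by $f\mapsto Df$. It acts on $A$ and $M$ by
$$D\cdot a=\operatorname{div}(aD)=Da+a\operatorname{div}D\in M,$$
where $\operatorname{div}(u\partial_x+v\partial_y)=u_x+v_y$. For $f,g\in\widehat N$ put
$$H_f=f_x\partial_y+f_y\partial_x\in W,\qquad \{f,g\}=H_f(g)\in A.$$
Expanding in coordinates gives $\operatorname{div}H_f=0$ and, for $a,b\in A$,
$$H_{ab}=aH_b+bH_a,\qquad (aH_f)\cdot b=\{f,ab\},\tag{2.1}$$
$$\{f,g\}H_h+\{g,h\}H_f+\{h,f\}H_g=0,\tag{2.2}$$
$$[D,H_f]=H_{Df}+(\operatorname{div}D)H_f.\tag{2.3}$$
From (2.3) and $2\operatorname{div}D=0$ we obtain
$$\begin{aligned}D(ab)&=(D\cdot a)b+a(D\cdot b),\\ D\cdot\{f,g\}&=\{Df,g\}+\{f,Dg\},\\ [D,aH_f]&=(D\cdot a)H_f+aH_{Df}.\end{aligned}\tag{2.4}$$

Let $e_1,e_2,e_3$ be the standard basis of $V$, with dual basis $e_i^*$. The alternating cross products are given by $e_i\times e_j=e_k^*$ and $e_i^*\times e_j^*=e_k$ for $\{i,j,k\}=\{1,2,3\}$. They satisfy
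$$(u\times v)(w)=\det(u,v,w),\qquad (u\times v)\times\varphi=\varphi(u)v+\varphi(v)u,\tag{2.5}$$
and the same identities with $V$ and $V^*$ interchanged.

Define
$$\widehat L=W\oplus(V\otimes A)\oplus(V^*\otimes\widehat N),$$
$$L=L(m,n)=W\oplus(V\otimes M)\oplus(V^*\otimes N).$$
Extend the bracket of $W$ to a symmetric bilinear product on $\widehat L$ by
$$\begin{aligned}[D,u\otimes a]&=u\otimes D\cdot a, & [D,\varphi\otimes f]&=\varphi\otimes Df,\\ [u\otimes a,v\otimes b]&=(u\times v)\otimes ab, & [\varphi\otimes f,\psi\otimes g]&=(\varphi\times\psi)\otimes\{f,g\},\\ [u\otimes a,\varphi\otimes f]&=\varphi(u)\,aH_f.\end{aligned}\tag{2.6}$$

**Proposition 2.1.** *$\widehat L$ is a Lie algebra, $L$ is an ideal of dimension $8q-6$, and $\widehat L/L\cong\mathfrak u$.*

*Proof.* The product is symmetric, and $[z,z]=0$ when $z$ lies in $W$ or is a pure tensor. So it is alternating. If one argument lies in $W$, the Jacobi identity follows from the module axioms and (2.4). The four remaining cases are as follows.

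| Arguments | Jacobi sum |
|---|---|
| $u\otimes a,\ v\otimes b,\ w\otimes c$ | $\det(u,v,w)\,(cH_{ab}+aH_{bc}+bH_{ca})$ |
| $\varphi\otimes f,\ \psi\otimes g,\ \chi\otimes h$ | $\det(\varphi,\psi,\chi)\,(\{f,g\}H_h+\{g,h\}H_f+\{h,f\}H_g)$ |
| $u\otimes a,\ v\otimes b,\ \varphi\otimes f$ | $\big((u\times v)\times\varphi+\varphi(u)v+\varphi(v)u\big)\otimes\{f,ab\}$ |
| $\varphi\otimes f,\ \psi\otimes g,\ u\otimes a$ | $\big((\varphi\times\psi)\times u+\varphi(u)\psi+\psi(u)\varphi\big)\otimes a\{f,g\}$ |

All four vanish by (2.1), (2.2) and (2.5).

We have $W\cdot A\subseteq M$ and $W\widehat N\subseteq N$. Also $\{f,g\}=H_f\cdot g\in M$ for $f\in\widehat N$ and $g\in A$. So $L$ is an ideal, of dimension $2q+6(q-1)$. The quotient is spanned by $V^*\otimes X$, $V^*\otimes Y$ and $V\otimes\tau$. Since $\{X,Y\}=\tau$, it is isomorphic to $\mathfrak u$. ∎

From now on we abbreviate $e_i\otimes a$ to $e_ia$ and $e_i^*\otimes f$ to $e_i^*f$.

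## 3. Simplicity and non-solvability

**Lemma 3.1.**

(a) *The $W$-modules $M$, $N$ and $W$ are absolutely irreducible and faithful.*

(b) *Each of $V\otimes M$ and $V^*\otimes N$ generates $L$.*

*Proof.* (a) The elements $\partial_x,\partial_y$ act as commuting nilpotent operators. So every nonzero submodule contains a nonzero element killed by both.

In $M$ this element is a constant, and $W\cdot1=M$. In $N$ it is some $f\in Fx+Fy$, and $Wf=N$. In $W$ it lies in $F\partial_x+F\partial_y$. Bracketing with $x\partial_x,x\partial_y,y\partial_x,y\partial_y$ shows that the submodule contains $\partial_x$ and $\partial_y$. It therefore contains $M\partial_x+M\partial_y$, and also
$$\tau\partial_x=[y\partial_y,\tau\partial_x],\qquad \tau\partial_y=[x\partial_x,\tau\partial_y].$$
These arguments work over every extension field. In particular $W$ is simple, so the three nontrivial modules are faithful.

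(b) The products $ab$ with $a,b\in M$ span $N$, because $1\in M$ and $\tau=x^{(2^m-1)}\cdot y^{(2^n-1)}$. The brackets $\{x,f\}=f_y$ and $\{y,f\}=f_x$ with $f\in N$ span $M$.

The elements $aH_f$ with $a\in M$, $f\in N$ span $W$. Indeed, $aH_y=a\partial_x$ and $x^{(2^m-2)}y^{(2^n-1)}H_{xy}=\tau\partial_x$, and symmetrically for $\partial_y$. Now (b) follows from (2.6). ∎

**Proposition 3.2.** *$L$ is central simple, and $\mathfrak{sl}(V)$ embeds in $\operatorname{Out}L$.*

*Proof.* As a $W$-module, $L\cong W\oplus M^3\oplus N^3$. Since $\dim W>\dim M=\dim N$, the summand $W$ is an isotypic component. So an ideal $I$ either contains $W$ or lies in $(V\otimes M)\oplus(V^*\otimes N)$.

In the first case $I\supseteq[W,L]=L$. In the second case let $z=\sum_i(e_ia_i+e_i^*f_i)\in I$. The $W$-components of $[z,e_i^*x]$ and $[z,e_i\otimes1]$ are $a_i\partial_y$ and $H_{f_i}$. They must vanish, so $z=0$. The argument works over every extension field, so $L$ is central simple.

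Let $\mathfrak{sl}(V)$ act naturally on the factors $V$ and $V^*$, and as zero on $W$. The cross products and the pairing are invariant, so this is a faithful action by derivations on $\widehat L$ and on $L$. If one of these derivations equals $\operatorname{ad}z$ with $z\in L$, then $[W,z]=0$. Hence $z=0$ by Lemma 3.1(a). ∎

Since $\mathfrak{sl}_3$ is simple in characteristic 2, this proves Theorem A(1).

## 4. All derivations

Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard generators of $\mathbb Z^3/\mathbb Z(1,1,1)$. Grade $\widehat L$ by giving $W$, $e_iA$ and $e_i^*\widehat N$ the weights $0$, $\varepsilon_i$ and $-\varepsilon_i$. Then $\operatorname{Der}L$ is graded, and its possible weights are
$$0,\qquad \pm\varepsilon_i,\qquad \varepsilon_i-\varepsilon_j\ \ (i\ne j),\qquad \pm2\varepsilon_i.$$
For $z\in\widehat L$, the symbol $\operatorname{ad}z$ denotes the restriction to $L$. The matrix unit $E_{ij}$ sends $e_j$ to $e_i$ and $e_i^*$ to $e_j^*$. Put
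$$Z=\operatorname{span}\{(\operatorname{ad}\partial_x)^{2^i},\ (\operatorname{ad}\partial_y)^{2^j}:1\le i<m,\ 1\le j<n\}\subseteq\operatorname{Der}L.$$

**Proposition 4.1.** *Let $\delta$ be a derivation of $L$ of weight $\gamma$.*

(a) *If $\gamma=\pm2\varepsilon_i$, then $\delta=0$.*

(b) *If $\gamma=\varepsilon_i-\varepsilon_j$ with $i\ne j$, then $\delta\in FE_{ij}$.*

(c) *If $\gamma=-\varepsilon_i$ and $(m,n)\ne(1,1)$, then $\delta\in\operatorname{ad}(e_i^*\widehat N)$.*

(d) *If $\gamma=\varepsilon_i$, then $\delta$ is determined by the map $Q\colon N\to W$, $Q(f)=\delta(e_i^*f)$. After subtracting an element of $\operatorname{ad}(e_iA)$ from $\delta$, we have*
$$Q(f)=\lambda f_x\partial_x+\mu f_y\partial_y\qquad(\lambda,\mu\in F).$$
*Here $\lambda=0$ if $m\ge2$, and $\mu=0$ if $n\ge2$.*

(e) *If $\gamma=0$, then $\delta\in\operatorname{ad}W+\mathfrak{sl}(V)+Z$.*

*Proof.* Permutations of the three indices are automorphisms, so we take $i=1$ and $j=2$. We write $\equiv$ for equality in $A$ modulo constants.

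**(a)** By weights, $\delta$ kills $V\otimes M$ if $\gamma=2\varepsilon_1$, and kills $V^*\otimes N$ if $\gamma=-2\varepsilon_1$. Apply Lemma 3.1(b).

**(b)** The only possibly nonzero components of $\delta$ are $e_2M\to e_1M$ and $e_1^*N\to e_2^*N$. Since $\delta(W)=0$, they are $W$-linear. By Lemma 3.1(a) they are given by scalars $\alpha,\beta$. Applying $\delta$ to $[e_2a,e_1^*f]=0$ gives $(\alpha+\beta)aH_f=0$. So $\alpha=\beta$.

**(c)** By weights, $\delta$ kills $e_2M$, $e_3M$ and $e_1^*N$. Write
$$\delta(e_2^*f)=e_3P(f),\qquad \delta(e_3^*f)=e_2P'(f),\qquad \delta(D)=e_1^*c(D).$$
Applying $\delta$ to $aH_f=[e_2a,e_2^*f]=[e_3a,e_3^*f]$ gives
$$c(aH_f)\equiv aP(f)\equiv aP'(f)\qquad(a\in M,\ f\in N).\tag{4.1}$$
Taking $a=1$ and $a=x$ shows $P=P'$. So $P$ determines $\delta$, by Lemma 3.1(b).

Put $G=P(x)\partial_x+P(y)\partial_y$. By (4.1), $c(a\partial_y)\equiv aP(x)$ and $c(a\partial_x)\equiv aP(y)$ for $a\in M$. Fix $f$. Whenever $a,af_x,af_y\in M$, it follows that
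$$aP(f)\equiv c(af_x\partial_y+af_y\partial_x)\equiv aG(f).$$
Such elements $a$ form a subspace that contains $1$ and has dimension at least $q-3\ge5$. Taking $a=1$ shows that $P(f)+G(f)$ is constant. Taking a nonconstant $a$ shows that this constant is zero.

Thus $G(A)\subseteq M$. Since also $G\cdot A\subseteq M$, the ideal $A\operatorname{div}G$ lies in $M$. It does not contain $\tau$, so $\operatorname{div}G=0$. Termwise integration in $\mathcal O$ now gives $h$ with $h_y=P(x)$ and $h_x=P(y)$. Then $h\in\widehat N$ and $G=H_h$. The derivation $\operatorname{ad}(e_1^*h)$ has the same map $P$ as $\delta$, so it equals $\delta$.

**(d)** By weights, $\delta$ kills $e_2^*N$ and $e_3^*N$. So $Q$ determines $\delta$, by Lemma 3.1(b). Write $\delta(e_2a)=e_3^*P(a)$ and $\delta(e_3a)=e_2^*P'(a)$. Applying $\delta$ to $[e_2a,e_2^*f]=[e_3a,e_3^*f]$ gives $\{P(a),f\}=\{P'(a),f\}$ for all $f$. Hence $P=P'$.

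Applying $\delta$ to $[e_2a,e_3b]=e_1^*ab$ gives $Q(ab)=bH_{P(a)}+aH_{P(b)}$. In particular $Q(a)=H_{P(a)}+aH_{P(1)}$, and therefore
$$Q(ab)=aQ(b)+bQ(a)\qquad(a,b\in M).\tag{4.2}$$
Applying $\delta$ to $[e_1^*f,e_2^*g]=e_3\{f,g\}$ gives
$$Q(f)(g)\equiv P(\{f,g\}).\tag{4.3}$$
Hence $Q(f)(f)\equiv0$ and $Q(f)(g)\equiv Q(g)(f)$.

Subtracting $\operatorname{ad}(e_1b)$ changes $Q(f)$ by $bH_f$. Taking $b=Q(x)(y)$, we may assume $Q(x)(y)=0$. Then
$$Q(x)=\lambda\partial_x,\qquad Q(y)=\kappa\partial_x+\mu\partial_y\qquad(\lambda,\kappa,\mu\in F).$$
By (4.2), $Q(xy)(x)=\kappa x+\lambda y$. On the other hand, $Q(xy)(x)\equiv Q(x)(xy)=\lambda y$. So $\kappa=0$.

Now $Q(f)(x)\equiv\lambda f_x$ and $Q(f)(y)\equiv\mu f_y$ for all $f$. Thus
$$C(f)=Q(f)+\lambda f_x\partial_x+\mu f_y\partial_y$$
has constant coefficients. The map $C$ satisfies (4.2), and $C(x)=0$. For $a\in M$, the field $xC(a)=C(xa)$ has constant coefficients, so $C(a)=0$. Then $C(\tau)=0$ by (4.2). Hence $C=0$.

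If $m\ge2$, then (4.3) with $f=x$ and $g=x^{(2)}$ gives $\lambda x\equiv0$. So $\lambda=0$. The statement about $\mu$ is symmetric.

**(e)** Write $\delta(e_ia)=e_iR_i(a)$ and $\delta(e_i^*f)=e_i^*S_i(f)$. By (b), $[\delta,E_{ij}]=c_{ij}E_{ij}$ with $c_{ij}\in F$. This says $R_i+R_j=c_{ij}$ and $S_i+S_j=c_{ij}$. Subtract the traceless matrix $\operatorname{diag}(c_{23},c_{12}+c_{23},c_{12})$. We may then assume $R_i=R$ and $S_i=S$ for all $i$. The derivation property gives
$$\begin{aligned}S(ab)&\equiv R(a)b+aR(b),\\ R\{f,g\}&=\{Sf,g\}+\{f,Sg\},\\ \delta(aH_f)&=R(a)H_f+aH_{Sf}.\end{aligned}\tag{4.4}$$

Subtract $\operatorname{ad}D$, where $Dx=R(x)+xR(1)$ and $Dy=R(y)+yR(1)$. Afterwards $R(x)=xR(1)$ and $R(y)=yR(1)$. The first equation of (4.4) gives $Sx=Sy=0$. The second then gives $R(1)=R\{x,y\}=0$. Consequently $R(x)=R(y)=0$, and
$$S(a)\equiv R(a)\quad(a\in M),\qquad R(f_x)=(Sf)_x,\quad R(f_y)=(Sf)_y\quad(f\in N).$$

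So $R$ commutes with $\partial_x$ and $\partial_y$. A map $M\to A$ with this property is determined by the constant terms of its values. Hence
$$R=\sum r_{ij}\,\partial_x^i\partial_y^j,$$
where the sum runs over the monomials $x^{(i)}y^{(j)}$ of $M$, and $r_{ij}$ is the constant term of $R(x^{(i)}y^{(j)})$. By (4.4) we also have $\delta(a\partial_x)=R(a)\partial_x$ and $\delta(a\partial_y)=R(a)\partial_y$ for $a\in M$.

Suppose that a monomial $w\in M$ is a product $ab$ of two nonconstant monomials. Then $a,b\in M$, and by symmetry we may assume $b=f_y$ for a monomial $f\in A$. We have $aH_f=w\partial_x+af_x\partial_y$. Here $af_x$ is zero or has smaller $x$-exponent than $w$, so it lies in $M$. Comparing the coefficients of $\partial_x$ in the last equation of (4.4) gives
$$R(w)=R(a)b+aR(b).$$
This has constant term zero.

So $r_{ij}$ can be nonzero only for the monomials $x^{(2^k)}$ and $y^{(2^k)}$ with $k\ge1$. Thus $\delta$ agrees with an element of $Z$ on $V\otimes M$, and hence on $L$. ∎

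**Lemma 4.2.** *The map $\operatorname{ad}\colon\widehat L\to\operatorname{Der}L$ is injective, and the sum $\operatorname{ad}\widehat L+\mathfrak{sl}(V)+Z$ is direct. The image of $Z$ in $\operatorname{Out}L$ is central and has dimension $m+n-2$.*

*Proof.* Injectivity can be checked weight by weight. It follows from the simplicity of $W$ and from $[e_ia,e_i^*x]=a\partial_y$ and $[e_i^*f,e_i\otimes1]=H_f$.

The listed generators of $Z$ have linearly independent restrictions to $W$. To see this, apply them to $x^{(2^i)}\partial_x$ and $y^{(2^j)}\partial_x$ and take constant terms.

Directness needs checking only in weight $0$. Suppose $\operatorname{ad}D+s+\zeta=0$ with $D\in W$, $s\in\mathfrak{sl}(V)$ and $\zeta\in Z$. Both $s$ and $\zeta$ kill $\partial_x,\partial_y,x\partial_x,y\partial_y$. So $D$ commutes with these four fields, which forces $D=0$. Restricting to $W$ gives $\zeta=0$, and then $s=0$.

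Finally, for any derivation $\delta$ and any $z\in L$, the commutator $[(\operatorname{ad}z)^{2^i},\delta]$ is the $2^i$-fold iterated commutator of $\operatorname{ad}z$ with $\delta$. So it is inner. ∎

**Proof of Theorem A(2).** Let $m,n\ge2$. Proposition 4.1 and Lemma 4.2 give
$$\operatorname{Der}L=\operatorname{ad}\widehat L\oplus\mathfrak{sl}(V)\oplus Z$$
as vector spaces. Hence $\operatorname{Out}L\cong(\mathfrak{sl}(V)\ltimes\widehat L/L)\oplus Z$, and Proposition 2.1 finishes the proof. ∎

## 5. The case $m=1$

Let $m=1$ and $n\ge2$. We construct an automorphism that exchanges $V\otimes M$ and $V^*\otimes N$. It produces the extra derivations allowed by Proposition 4.1(d).

Write $f\in A$ as $f=f_0+xf_1$, where $f_0,f_1$ depend only on $y$. Put
$$\partial=\partial_x+x\partial_y.$$
Then $\partial^2=\partial_y$ on $A$, and $\partial f=f_1+x(f_0)_y$. So $\partial$ induces a bijection $N\to M$. The fields $\partial,\partial_y$ are divergence-free and form an $A$-basis of $W$. For $f,g\in N$ we have
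$$H_f=(\partial^2f)\,\partial+(\partial f)\,\partial_y,\qquad \{f,g\}=\partial(\partial f\,\partial g).\tag{5.1}$$
The first formula also holds for $f=Y$, and $\partial Y=\tau$.

Define a linear involution $\theta$ of $L$ by
$$\theta(u\partial+v\partial_y)=(u+\partial v)\partial+v\partial_y,\qquad \theta(e_i^*f)=e_i\,\partial f,\qquad \theta(e_i\,\partial f)=e_i^*f.$$

**Lemma 5.1.** *$\theta$ is an automorphism of $L$.*

*Proof.* For $D=u\partial+v\partial_y$ and $f\in N$,
$$D\cdot\partial f=\partial(u\,\partial f)+\partial^2(v\,\partial f)=\partial\big(\theta(D)f\big).$$
So $\theta(D)$ acts on $N$ as the conjugate by $\partial$ of the action of $D$ on $M$. Since $N$ is faithful, $\theta$ preserves the bracket of $W$. The same formula shows that $\theta$ preserves the brackets $[D,e_i\partial f]$. By (5.1) it preserves the brackets $[e_i^*f,e_j^*g]$.

With $a=\partial g$ and $b=\partial f$, formula (5.1) gives
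$$\theta(aH_f)=\theta\big((a\,\partial b)\partial+ab\,\partial_y\big)=(b\,\partial a)\partial+ab\,\partial_y=bH_g.\tag{5.2}$$
So $\theta$ preserves the brackets $[e_ia,e_j^*f]$. The remaining cases follow from $\theta^2=1$. ∎

Formula (5.2) remains valid for $f=Y$, $b=\tau$. Define derivations
$$\xi_i=\operatorname{ad}(e_i^*X),\qquad \eta_i=\operatorname{ad}(e_i^*Y),\qquad t_i=\operatorname{ad}(e_i\tau),\qquad \sigma_i=\theta\xi_i\theta.$$
As $\theta$ negates weights, $\sigma_i$ and $\theta\eta_i\theta$ have weight $\varepsilon_i$. By (5.2), $\theta\eta_i\theta(e_i^*g)=\tau H_g$. So Proposition 4.1(d) gives
$$\theta\eta_i\theta=t_i.\tag{5.3}$$

We have $H_X=x\partial_y$, $xf_y=\partial f_0$ and $\theta(xf_1\partial_y)=f_1\partial_x$. It follows that
$$\begin{aligned}\xi_j(e_l^*f)&=(e_j^*\times e_l^*)\otimes\partial f_0, & \xi_j(f_1\partial_x)&=e_j^*\otimes xf_1,\\ \sigma_i(e_l\,\partial f)&=(e_i\times e_l)\otimes f_0, & \sigma_i(e_l^*f)&=\delta_{il}\,f_1\partial_x.\end{aligned}\tag{5.4}$$

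**Proof of Theorem A(3).** By (5.4), $\sigma_i$ realizes $\lambda=1$, $\mu=0$ in Proposition 4.1(d). It is not in $\operatorname{ad}(e_iA)$, because $\sigma_i(e_i^*x)=\partial_x\notin A\partial_y$. By Proposition 4.1 and Lemma 4.2, $\operatorname{Out}L$ is therefore the vector space direct sum of $\mathfrak{sl}(V)$, the central subspace $Z\cong F^{n-1}$, and the 12-dimensional span of the $\sigma_i,\xi_i,t_i,\eta_i$.

We compute the brackets. By (5.4) and (2.5),
$$\begin{aligned}[\sigma_i,\xi_j](e_l^*f)&=(\delta_{ij}e_l^*+\delta_{il}e_j^*)\otimes f_0+\delta_{il}\,e_j^*\otimes xf_1\\ &=\delta_{il}\,e_j^*f+\delta_{ij}\,e_l^*(f+xf_x).\end{aligned}$$
The matrix $E_{ij}+\delta_{ij}I_3$ has trace zero, and $V^*\otimes N$ generates $L$. Hence
$$[\sigma_i,\xi_j]=(E_{ij}+\delta_{ij}I_3)+\delta_{ij}\operatorname{ad}(x\partial_x).\tag{5.5}$$

In $\operatorname{Out}L$, the brackets among the $\xi_i,\eta_i,t_i$ are those of $\widehat L/L$. The only nonzero ones are $[\xi_i,\eta_j]=t_k$ for $\{i,j,k\}=\{1,2,3\}$. Conjugating by $\theta$ and using (5.3), the only nonzero brackets among the $\sigma_i,t_i,\eta_i$ are $[\sigma_i,t_j]=\eta_k$.

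Under $\mathfrak{sl}(V)$, the $\xi_i$ and $\eta_i$ transform like the $e_i^*$, and the $t_i$ like the $e_i$. Conjugation by $\theta$ acts on $\mathfrak{sl}(V)$ as transposition, so the $\sigma_i$ transform like the $e_i$.

In $\mathfrak{psl}_4$ we have $[E_{i4},E_{4j}]=E_{ij}+\delta_{ij}\operatorname{diag}(1,1,1,0)$, which matches (5.5). The other brackets above match the natural actions. So the assignment
$$s\mapsto\operatorname{diag}(s,0),\quad \sigma_i\mapsto E_{i4},\quad \xi_i\mapsto E_{4i},\quad t_i\mapsto e_i\wedge e_4,\quad \eta_k\mapsto e_i\wedge e_j$$
identifies a subalgebra complementary to $Z$ with $\mathfrak{psl}_4\ltimes\Lambda^2F^4$. ∎

## 6. Isomorphisms

**Proof of Theorem A(4).** Exchanging $x$ and $y$ gives $L(m,n)\cong L(n,m)$.

For the converse, define subspaces of $\operatorname{Der}L$ by
$$T_0=\operatorname{ad}L,\qquad T_{k+1}=T_k+\operatorname{span}\{\delta^2:\delta\in T_k\}.$$
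Their dimensions are isomorphism invariants of $L$.

The squares of $\operatorname{ad}(e_ia)$ and $\operatorname{ad}(e_i^*f)$ vanish by Proposition 4.1(a). If $a$ is a nonconstant monomial, then $a^2=0$, so $(a\partial_x)^2=aa_x\partial_x$ on $A$. Hence $(\operatorname{ad}a\partial_x)^2=\operatorname{ad}(aa_x\partial_x)$ on $V^*\otimes N$, and therefore on $L$. The same holds for $a\partial_y$.

Using $(\delta+\delta')^2=\delta^2+\delta'^2+[\delta,\delta']$ and Lemma 4.2, we get by induction
$$T_k=\operatorname{ad}L+\operatorname{span}\{(\operatorname{ad}\partial_x)^{2^i},(\operatorname{ad}\partial_y)^{2^i}:1\le i\le k\}.$$
Since $(\operatorname{ad}\partial_x)^{2^m}=(\operatorname{ad}\partial_y)^{2^n}=0$, Lemma 4.2 gives
$$\dim T_k/T_0=\min(k,m-1)+\min(k,n-1).$$
This function of $k$ determines $\{m,n\}$. ∎

## 7. The smallest member

**Proof of Theorem A(5).** The 24 short roots of $F_4$ form a root system $\Phi$ of type $D_4$. Normalize it by $(\alpha,\alpha)=2$. The algebra $J$ is graded by $\mathbb Z\Phi$. It is spanned by nonzero elements $z_\alpha$ of degree $\alpha\in\Phi$ and by the elements $h_\alpha=[z_\alpha,z_{-\alpha}]$. Reducing the Chevalley relations modulo 2 gives
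$$[z_\alpha,z_\beta]=\begin{cases}z_{\alpha+\beta}&\text{if }(\alpha,\beta)=-1,\\ 0&\text{if }(\alpha,\beta)\ge0.\end{cases}\tag{7.1}$$

These properties determine a Lie algebra with trivial centre up to isomorphism. Indeed, the Jacobi identity and (7.1) give $[h_\alpha,z_\beta]=(\alpha,\beta)z_\beta$ for $\beta\ne\pm\alpha$. Writing $\pm\alpha$ as a sum of two roots extends this to all $\beta$. It follows that the $h_\alpha$ commute. As the centre is trivial, a linear combination of the $h_\alpha$ is zero exactly when it kills all $z_\beta$.

It remains to find such elements in $L(1,1)$. Take the bases
$$(u_1,u_2,u_3)=(1,x,y)\ \text{ of }M,\qquad (u_1^*,u_2^*,u_3^*)=(xy,y,x)\ \text{ of }N,$$
and regard them as dual. Multiplication $M\times M\to N$ and the bracket $\{\,,\}\colon N\times N\to M$ are then the cross products. By (2.1) and (2.5), the field $w_{rs}=u_rH_{u_s^*}$ acts on $M$ as $E_{rs}+\delta_{rs}I_3$, and contragrediently on $N$. The $w_{rs}$ span $W$, so $W\cong\mathfrak{sl}(M)$.

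Choose vectors $\rho_1,\rho_2,\rho_3$ and $\nu_1,\nu_2,\nu_3$ in two orthogonal Euclidean planes, with
$$(\rho_i,\rho_j)=2\delta_{ij}-\tfrac23,\qquad (\nu_r,\nu_s)=\delta_{rs}-\tfrac13.$$
Each triple sums to zero. Put
$$z_{\nu_r-\nu_s}=w_{rs}\ \ (r\ne s),\qquad z_{\rho_i+\nu_r}=e_iu_r,\qquad z_{-\rho_i-\nu_r}=e_i^*u_r^*.$$
The 24 subscripts have square length 2 and integral inner products. So they lie in a simply laced root system of rank 4. The only such system with at least 24 roots is $D_4$, so they form a copy of $\Phi$.

The subscripts define a grading of $L(1,1)$, and (7.1) follows from (2.6) and the action of the $w_{rs}$. The part of degree zero is spanned by the $w_{rr}=h_{\rho_1+\nu_r}$. Since $L(1,1)$ is simple, it is isomorphic to $J$. ∎

This completes the proof of Theorem A.

## 8. The conjecture over an arbitrary field

**Corollary B.** *Let $F$ be a field of characteristic $p>0$.*

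1. *Central simple counterexamples to the Zassenhaus conjecture exist over $F$ if and only if $p\le3$. In that case there are infinitely many.*
2. *The conjecture holds for all simple Lie algebras over $F$ if and only if $p\ge5$ and $F$ is perfect.*

The argument for $p\ge5$ below is elementary, and I claim no novelty for it. According to [BM, §3], Jacobson already proposed counterexamples over imperfect fields, although [BM] questions whether they are simple.

*Proof.* Part 1 follows from Theorem A for $p=2$, from [BMP] for $p=3$, and from [BM, Corollary 3.12] for $p\ge5$. For part 2 we may therefore assume $p\ge5$.

Suppose $F$ is perfect, and let $S$ be simple with centroid $K$. For $\delta\in\operatorname{Der}_FS$, the map $c\mapsto[\delta,c]$ is an $F$-derivation of $K$. It vanishes because $K/F$ is finite and separable. So $\operatorname{Out}_FS=\operatorname{Out}_KS$, which is solvable because $S$ is central simple over $K$.

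Suppose $F$ is imperfect. Choose $t\in F\setminus F^p$ and put $K=F[z]/(z^p-t)$. Then $S=\mathfrak{sl}_2(K)$ is simple over $F$: a nonzero $F$-ideal $I$ contains the nonzero $K$-ideal $[S,I]$. The derivations $\frac{d}{dz}$, $z\frac{d}{dz}$, $z^2\frac{d}{dz}$ of $K$ span a copy of $\mathfrak{sl}_2(F)$ and act entrywise on $S$. No nonzero element of their span is $K$-linear, whereas all inner derivations are. So $\mathfrak{sl}_2(F)$ embeds in $\operatorname{Out}_FS$. ∎
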